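\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf\Large Removal of hot spots and a local formula for the relaxed $L^\infty$ norm of gradient fields in homogenization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We consider conductors made from finitely many anisotropic phases with arbitrary measurable geometry, in any dimension $d\ge2$. The field is required to obey a pointwise bound inside each phase. We show that a violation of these bounds on a small set can be removed by changing the geometry on a small set, at the price of an arbitrarily small increase in the bounds. The only structural hypothesis is that one phase is never the first to fail at an interface. In the absence of sources the new geometry can be taken to be a finite suspension of particles with analytic boundaries. It follows that the relaxation of the $L^\infty$ norm under G-convergence is local. It is the essential supremum of a cell formula, and this formula is the same for smooth cells, for measurable cells, and for the limit of $L^p$ norms. We obtain the exact relaxation of multiphase design problems with pointwise gradient constraints, with no exceptional sets.
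\end{abstract}

\section{Introduction}

Weak convergence does not see sets of small measure, while the $L^\infty$ norm can be determined by them. This is the main obstacle to using homogenization in design against failure. Consider first two conductors $\alpha I$ and $\beta I$, $\alpha<\beta$, filling a domain $\Omega\subset\R^d$. Let $\chi_n$ be the indicator function of the first, and let $u_n$ solve
\begin{equation}
-\dv\big((\alpha\chi_n+\beta(1-\chi_n))\nabla u_n\big)=f
\end{equation}
with fixed boundary values. Along a subsequence $\chi_n$ converges weakly to a volume fraction $\theta$, the coefficients G-converge to a matrix $A^H$, and $u_n$ converges weakly to the homogenized solution $u^H$. The strength of the structure over an open set $S\subset\subset\Omega$ is governed by
\begin{equation}\label{norms}
\|\nabla u_n\|_{L^\infty(S)},\qquad \|\chi_n\nabla u_n\|_{L^\infty(S)},\qquad \|(1-\chi_n)\nabla u_n\|_{L^\infty(S)}.
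\end{equation}
One corner in an interface can make these norms infinite without affecting $(\theta,A^H,u^H)$. The question for a designer is therefore how small they can be made for a given limit, and whether the answer is local.

We show that it is. Put $S_r=\{x\in S:\dist(x,\partial S)>r\}$. For the first norm in \eqref{norms} our result reads
\begin{equation}\label{introformula}
\min\ \lim_{r\to0}\limsup_{n\to\infty}\|\nabla u_n\|_{L^\infty(S_r)}=\|\M(\theta,A^H,\nabla u^H)\|_{L^\infty(S)},
\end{equation}
where the minimum is over all sequences of measurable configurations with limit $(\theta,A^H)$. Here $\M(\theta,A,E)$ is the least peak field under the mean field $E$ among periodic suspensions of smooth particles whose volume fraction and effective conductivity approach $\theta$ and $A$. No regularity of $\theta$ or $A^H$ is assumed. The formula holds for any number of isotropic phases. For the norm over one phase, or over all phases but one, it holds for any number of anisotropic phases.

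Our starting point is the work of Lipton and Mengesha \cite{LM}. For general G-convergent sequences they bound the norms \eqref{norms} by local modulation functions, but only outside exceptional sets of vanishing measure. They obtain equalities under non-concentration hypotheses, and for simple laminates and smooth periodic media. The design method of Lipton \cite{Lip03} and Lipton and Stuebner \cite{LS} likewise controls the field outside a small set; see \cite[Section 6]{LM}. Relaxations with mean square constraints or gradient dependent integral costs are given in \cite{Lip02,CCM}, and Bellido, Donoso and Pedregal \cite{BDP} study a relaxation of the two-phase problem with a pointwise constraint. What is missing in the general case is a way to pass from a bound outside a small set to a bound everywhere. Theorem \ref{removal} provides it.

The problem is related to the truncation of gradients. M\"uller \cite{Mu} showed that gradients approaching a compact convex set in $L^1$ can be modified so as to approach it uniformly, and asked about quasiconvex sets. Campos Cordero, Kalayanamit and Kristensen \cite{CKK} have shown that the answer is negative for maps with four or more components, and positive for several classes of $2\times2$ matrices. So exceptional sets cannot be discarded on general grounds. In our problem the pair formed by the field and the current lies in a nonconvex set that supports microstructure, and the constitutive law has to hold exactly after the modification.

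The paper is organized as follows. In section 2 we state the removal theorem, together with a maximum principle for gradients in measurable geometries. In section 3 we replace each phase by a fictitious nonlinear conductor. It agrees with the given phase near the given field, and responds to an overload by laminating itself with a distinguished phase. The key observation is that the laminates can be chosen so that this response is monotone. An energy estimate then prevents the repair of one hot spot from setting off a cascade of others. In section 4 the resulting graded material is converted into a true mixture, first by convex integration and then by an obstacle problem. Section 5 contains the local formula and section 6 the application to design.

Several tools are borrowed. We use Minty's description of monotone graphs by Lipschitz maps \cite{Minty}. Correcting approximate solutions by solving a Beltrami equation is an idea found in \cite{AF,CKK}. The iteration in section 4.1 is a standard form of convex integration \cite{MS,DS}. The use of obstacle problems to produce inclusions with uniform fields is due to Liu, James and Leo \cite{LJL}. Our results concern scalar equations with one load, and we make no claim for elasticity.

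\section{Mathematical background and removal of exceptional sets}

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $S\subset\subset\Omega$ be open. Fix $f\in L^{p_0}(\Omega)$ with $p_0>d$, boundary data $u_0\in H^{1/2}(\partial\Omega)$, and symmetric positive definite matrices $A_1,\dots,A_N$.

\begin{definition}
A design $\chi=(\chi^1,\dots,\chi^N)$ consists of the indicator functions of a measurable partition of $\Omega$. Its conductivity is $A(\chi)=\sum_i\chi^iA_i$, and its potential $u_\chi\in H^1(\Omega)$ solves
\[
-\dv(A(\chi)\nabla u_\chi)=f\ \text{ in }\Omega,\qquad u_\chi=u_0\ \text{ on }\partial\Omega .
\]
It is a particle design in $S$ if $S$ is filled with phase $N$ apart from finitely many domains, each made of one phase, which have analytic boundaries and disjoint closures contained in $S$.
\end{definition}

We also allow the \emph{periodic case}. There $\Omega=S=S_r$ is the torus $Y=\R^d/\mathbb Z^d$, $f=0$, and $u_\chi-E\cdot y$ is periodic for a given $E\in\R^d$. In this case we write
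\[
\nabla u_\chi=P_\chi E,\qquad \theta_\chi=\int_Y\chi\,dy,\qquad A_\chi=\int_YA(\chi)P_\chi\,dy .
\]
The results of sections 2--4 hold in both settings with the same proofs.

We write $\chi_n\to(\theta,A^H)$ if $\chi_n\rightharpoonup\theta$ weakly$*$ and $A(\chi_n)$ G-converges to $A^H$. Such a limit is called a homogenized design, and $u^H$ denotes its potential. We use the following standard facts; see \cite[Chapter 1]{Al}. G-convergence is local, compact and metrizable, and it is implied by convergence in measure. It entails convergence of currents and of energy densities, whatever the boundary conditions. By Meyers' theorem \cite{Me}, the functions $|\nabla u_\chi|^2$ are equi-integrable on $S$ as $\chi$ ranges over all designs. The same theorem shows that changing designs on sets of vanishing measure does not change their limit, and changes $A_\chi$ by a vanishing amount.

The main result is the following.

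\begin{theorem}\label{removal}
For $i<N$ let $K_i$ be either a nonempty compact subset of $\R^d$ or all of $\R^d$, and put
\[
V(\chi)=\sum_{i<N}\int_S\chi^i\dist^2(\nabla u_\chi,K_i)\,dx .
\]
For $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, the $A_i$ and the $K_i$, with the following property. For every design $\chi$ and every $\delta>0$ there is a design $\tilde\chi$, equal to $\chi$ outside $S$, such that
\begin{equation}\label{everywhere}
\dist(\nabla u_{\tilde\chi},K_i)\le\varepsilon\quad\text{a.e. in }S\cap\{\tilde\chi^i=1\},\qquad i<N,
\end{equation}
and
\begin{equation}\label{cost}
|\{\tilde\chi\ne\chi\}|+\|\nabla u_{\tilde\chi}-\nabla u_\chi\|^2_{L^2(\Omega)}\le C_\varepsilon V(\chi)+\delta .
\end{equation}
If $f=0$ in $S$, then $\tilde\chi$ can be taken to be a particle design in $S$.
\end{theorem}

The sets $K_i$ need not be convex, and the matrices need not be ordered. Phase $N$ is controlled by a maximum principle, which requires no regularity of the interfaces.

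\begin{theorem}\label{maxprinciple}
Let $K_1,\dots,K_{N-1}$ be nonempty and compact. Let $K$ be a closed convex set that contains every $\eta$ satisfying
\begin{equation}\label{ellipsoid}
(\eta-\xi)\cdot(A_N\eta-A_i\xi)\le0
\end{equation}
for some $i<N$ and $\xi\in K_i$. If $V(\chi)=0$, then for all $r,\varepsilon>0$
\[
\|\dist(\nabla u_\chi,K)\|_{L^\infty(S_r)}\le\varepsilon+C\|\dist(\nabla u_\chi,K)\|_{L^2(S)},
\]
where $C$ depends only on $r,\varepsilon,f,p_0$ and $A_N$.
\end{theorem}

To combine the two theorems we assign to each phase a failure criterion $g_i$, which is either a norm on $\R^d$ or identically zero. We put $g(\chi,\xi)=\sum_i\chi^ig_i(\xi)$ and assume that the phases can be numbered so that
\begin{equation}\tag{H}
g_N(\eta)\le g_i(\xi)\quad\text{whenever $i<N$ and }(\eta-\xi)\cdot(A_N\eta-A_i\xi)=0 .
\end{equation}
The equation in (H) says that the fields $\xi$ in phase $i$ and $\eta$ in phase $N$ can meet across a plane. Thus phase $N$ is never the first to fail at an interface. By convexity the inequality in (H) extends to the solid ellipsoid \eqref{ellipsoid}, and the choice $\eta=\xi$ gives $g_N\le g_i$. Hypothesis (H) holds in the following cases.
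\begin{enumerate}
\item The $A_i$ and $g_1,\dots,g_{N-1}$ are arbitrary, and $g_N=0$. This covers each of the norms $\|\chi^i\nabla u\|_{L^\infty}$.
\item $A_i=\sigma_iI$ and $g_i(\xi)=|\xi|/M_i$, with $M_i\le M_N$ and $\sigma_iM_i\le\sigma_NM_N$. Indeed \eqref{ellipsoid} is then the ball with diameter $[\xi,\sigma_i\xi/\sigma_N]$. Taking for phase $N$ the best conductor covers $\|\nabla u\|_{L^\infty}$, and taking the worst covers $\|A\nabla u\|_{L^\infty}$.
\end{enumerate}

\begin{theorem}\label{sequences}
Assume {\rm(H)}, and let $0\le M<\infty$. Suppose that $(g(\chi_n,\nabla u_{\chi_n})-M)_+\to0$ in measure on $S$. Then there are designs $\tilde\chi_n$ with $|\{\tilde\chi_n\neq\chi_n\}|\to0$, $\nabla u_{\tilde\chi_n}-\nabla u_{\chi_n}\to0$ in $L^2(\Omega)$, and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\|g(\tilde\chi_n,\nabla u_{\tilde\chi_n})\|_{L^\infty(S_r)}\le M\quad\text{for every }r>0 .
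\end{equation}
If $g_N=0$ one may replace $S_r$ by $S$. If $f=0$ in $S$, the $\tilde\chi_n$ can be taken to be particle designs in $S$.
\end{theorem}

We deduce Theorem \ref{sequences} here. Theorems \ref{maxprinciple} and \ref{removal} are proved in sections 3 and 4.

\begin{proof}
Take $K_i=\{g_i\le M\}$. Equi-integrability gives $V(\chi_n)\to0$. For fixed $\varepsilon$, Theorem \ref{removal} with $\delta=1/n$ gives designs with the first two properties, and with $g_i(\nabla u_{\tilde\chi_n})\le M+C\varepsilon$ in the part of $S$ occupied by phase $i<N$.

If $g_N\ne0$, all the $g_i$ are norms. We then apply Theorem \ref{maxprinciple} to $\tilde\chi_n$, with the sets $\{g_i\le M+C\varepsilon\}$ and $K=\{g_N\le M+C\varepsilon\}$. Since $g_N\le g_i$, we have $\dist(\nabla u_{\chi_n},K)\to0$ in $L^2(S)$, and so the same holds for $\nabla u_{\tilde\chi_n}$. Hence \eqref{limsup} holds with $M+C'\varepsilon$ on the right. A diagonal argument in $\varepsilon$ and $r$ finishes the proof.
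\end{proof}

\section{Monotone saturation laws and continuously graded designs}

In this section and the next we arrange by a linear change of variables that $A_N=I$. This preserves \eqref{ellipsoid} and changes distances by bounded factors. To a field $E$ and a current $J$ we associate the \emph{state}
\[
F=(X,Z)=\Big(\frac{J+E}2,\frac{J-E}2\Big),\qquad q(F)=|X|^2-|Z|^2=E\cdot J .
\]
The law $J=A_iE$ becomes $Z=C_iX$ with $C_i=(A_i-I)(A_i+I)^{-1}$, and then $E=(I-C_i)X$. The matrices $C_i$ are symmetric, $C_N=0$, and $\|C_i\|\le k$ for some $k<1$. Below, $C$ applied to a vector denotes one of these matrices.

\begin{lemma}\label{law}
Let $B\subset\R^d$ be a closed ball. There is a $1$-Lipschitz map $z:\R^d\to\R^d$ such that $z(X)=CX$ for $X\in B$, and such that whenever $z(X)\ne0$,
\begin{equation}\label{lam}
z(X)=\tau C\xi,\qquad |X-\xi|=(1-\tau)|C\xi|
\end{equation}
for some $\xi\in B$ and $\tau\in(0,1]$.
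\end{lemma}

Relation \eqref{lam} describes a simple laminate, in which a fraction $\tau$ is in the state $(\xi,C\xi)$ and the rest is phase $N$.

\begin{proof}
For $\lambda\in[0,1]$ let $\xi_\lambda$ minimize the strictly convex function $|X-\xi|^2-\lambda|C\xi|^2$ over $\xi\in B$. The function $\lambda\mapsto|X-\xi_\lambda|-\lambda|C\xi_\lambda|$ is continuous and is nonnegative at $0$. Call $\lambda$ admissible for $X$ if it is a zero of this function, or if $\lambda=1$ and the function is positive there. Every $X$ has an admissible $\lambda$. For such $\lambda$ put $\xi=\xi_\lambda$ and $F=(X,(1-\lambda)C\xi)$. We claim that any two states $F,F'$ obtained in this way satisfy $q(F-F')\ge0$.

Write $c(\xi)=(\xi,C\xi)$. If $\lambda=0$ then $F=c(\xi)$. If $\lambda>0$ then
\[
F=(1-\lambda)c(\xi)+\lambda W,\qquad W=(w,0),\quad w=\xi+(X-\xi)/\lambda .
\]
After division by $\lambda$, the optimality condition for $\xi$ reads
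\[
(w-\xi+C^2\xi)\cdot(\xi'-\xi)\le0\quad\text{for all }\xi'\in B .
\]
So $\xi$ also minimizes the convex function $\xi'\mapsto q(W-c(\xi'))$ over $B$. The minimum value is $\lambda^{-2}|X-\xi|^2-|C\xi|^2$. By admissibility,
\begin{equation}\label{corners}
q(W-c(\xi'))\ge0\ \text{ for all }\xi'\in B,\qquad \lambda(1-\lambda)\,q(W-c(\xi))=0 .
\end{equation}
Every quadratic form satisfies
\begin{equation}\label{quad}
q((1-\lambda)a+\lambda b)=(1-\lambda)q(a)+\lambda q(b)-\lambda(1-\lambda)q(a-b).
\end{equation}
Using this twice together with \eqref{corners}, we find that $q(F-F')$ is a convex combination of
\[
q(c(\xi)-c(\xi')),\qquad q(W-c(\xi')),\qquad q(c(\xi)-W'),\qquad q(W-W'),
\]
where the terms containing $W$ or $W'$ are absent if $\lambda$ or $\lambda'$ is zero. All four numbers are nonnegative, which proves the claim.

The claim shows that $z(X)=(1-\lambda)C\xi_\lambda$ does not depend on the choice of admissible $\lambda$ and is $1$-Lipschitz. For $X\in B$ the value $\lambda=0$ is admissible. If $z(X)\neq0$ then $\lambda<1$, and \eqref{lam} holds with $\tau=1-\lambda$.
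\end{proof}

We call $F=(X,Z)\in L^2(\Omega)$ an \emph{equilibrium} if $X-Z=\nabla v$ for a potential $v$ with the prescribed boundary values, and $-\dv(X+Z)=f$.

\begin{lemma}\label{solve}
{\rm(a)} Let $\Phi(x,X)$ be measurable in $x$ and Lipschitz in $X$ with a constant less than one, uniformly in $x$, and let $\Phi(\cdot,0)$ be bounded. There is a unique equilibrium with $Z=\Phi(x,X)$. It is locally H\"older continuous in any open set over which $\Phi$ is Lipschitz in $(x,X)$.

{\rm(b)} If two equilibria satisfy $|Z-Z'|\le\kappa|X-X'|+e$ a.e., with $\kappa<1$, then
\[
\|Z-Z'\|_{L^2}=\|X-X'\|_{L^2}\le(1-\kappa)^{-1}\|e\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The map $X\mapsto X-\Phi(x,X)$ is a bi-Lipschitz bijection. So the law can be written as $J=a(x,E)$, with $a$ Lipschitz and strongly monotone in $E$. This gives existence and uniqueness. Where $\Phi$ is jointly Lipschitz, so is $a$. There the difference quotients of $v$ solve linear, uniformly elliptic equations in divergence form, whose right sides are divergences of fields bounded in $L^{p_0}$. They are uniformly H\"older continuous by \cite[Theorem 8.24]{GT}. Part (b) follows from $\int_\Omega q(F-F')\,dx=0$, which is an integration by parts.
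\end{proof}

A \emph{graded design} is specified by the following data: a number $t\in(0,1)$; finitely many open balls $D_j$ with disjoint closures in $S$; and for each $j$ a phase $i_j<N$, a closed ball $B_j\subset\R^d$, and a cutoff $\zeta_j\in C_c^\infty(D_j;[0,1])$ equal to one on a smaller concentric open ball $D_j'$. Let $z_j$ be the map of Lemma \ref{law} for $C_{i_j}$ and $B_j$, and set
\begin{equation}\label{graded}
\Phi(x,X)=\begin{cases}(1-t)\zeta_j(x)z_j(X),&x\in D_j,\\ 0,&x\in S\setminus\bigcup_jD_j,\\ \sum_i\chi^i(x)C_iX,&x\notin S.\end{cases}
\end{equation}
Let $F=(X,Z)$ be the corresponding equilibrium and $v$ its potential. Since $F$ is continuous in $S$, the sets
\[
O_j=\{x\in D_j':X(x)\in\operatorname{int}B_j\}
\]
are open. On them $Z=(1-t)C_{i_j}X$. For a ball $B$ define
\[
\U(C,B)=\{(X,\tau C\xi):\ \xi\in B,\ 0<\tau<1,\ |X-\xi|<(1-\tau)|C\xi|\}.
\]
Because $(1-t)\zeta_j<1$, relation \eqref{lam} gives
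\begin{equation}\label{inside}
F(x)\in\U(C_{i_j},B_j)\quad\text{whenever $x\in D_j$ and }Z(x)\ne0 .
\end{equation}
Finally let $\chi^\circ$ be the design that has phase $i_j$ in $D_j$, has phase $N$ in the rest of $S$, and equals $\chi$ outside $S$. Put
\[
\Sigma=\{\chi^\circ\ne\chi\}\cup\bigcup_j(D_j\setminus O_j).
\]

\begin{lemma}\label{stability}
In the setting of Theorem \ref{removal}, write $u=u_\chi$. The data other than $t$ can be chosen so that $(I-C_{i_j})B_j$ lies within distance $3\varepsilon/4$ of $K_{i_j}$, and so that for all sufficiently small $t$
\begin{equation}\label{stab}
\|\nabla v-\nabla u\|_{L^2}^2+\int_\Sigma(1+|\nabla u|^2)\,dx\le C_\varepsilon V(\chi)+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $(X_0,Z_0)$ be the state of $\chi$. Split the part of $S$ occupied by the phases $i<N$ into the set $G$ where $\dist(\nabla u,K_i)\le\varepsilon/4$ and the remaining set $H$. Then
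\[
\int_H(1+|X_0|^2)\,dx\le C_\varepsilon V(\chi).
\]

The balls $D_j$ will be centered at points $x_j\in G$ that are Lebesgue points of $\chi$ and, in the $L^2$ sense, of $X_0$. Let $i_j$ be the phase at $x_j$, and put
\[
m_j=1+|X_0(x_j)|,\qquad\rho_j=c\,m_j,\qquad B_j=\overline B(X_0(x_j),2\rho_j).
\]
The constant $c\in(0,1/4]$ depends only on $\varepsilon$, the $A_i$ and the $K_i$. It is chosen so that $\rho_j\le\varepsilon/8$ whenever $K_{i_j}$ is compact. Since $\|I-C_i\|\le2$, the first assertion follows. Let
\[
G_j=\{x\in D_j':\ \chi^{i_j}(x)=1,\ |X_0(x)-X_0(x_j)|\le\rho_j\}.
\]
Given $\gamma>0$, the Vitali covering theorem allows us to choose finitely many $D_j$ and $D_j'$ with
\[
\int_{D_j\setminus G_j}(m_j^2+|X_0|^2)\,dx\le\gamma|D_j|,\qquad\int_{G\setminus\bigcup_jD_j}(1+|X_0|^2)\,dx\le\gamma .
\]

Let $x\in G_j$ and $r=|X(x)-X_0(x)|$. The map $z_j$ is $k$-Lipschitz on $B(X_0(x),\rho_j)$, is $1$-Lipschitz everywhere, and is bounded by $2m_j$. Also $z_j(X_0)=Z_0$. Therefore
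\[
|z_j(X)-Z_0|\le\min\{r-(1-k)\min(r,\rho_j),\,4m_j\}\le\kappa r,\qquad\kappa=1-\frac{(1-k)c}8,
\]
as one checks separately for $r\le8m_j$ and $r>8m_j$. Note that $\kappa$ does not depend on $t$ or on the covering. It follows that $|Z-Z_0|\le\kappa|X-X_0|+e$ throughout $\Omega$, where
\[
e=\begin{cases}2tm_j&\text{on }G_j,\\ 2m_j+|X_0|&\text{on }D_j\setminus G_j,\\ |X_0|&\text{on }(G\cup H)\setminus\bigcup_jD_j,\\0&\text{elsewhere.}\end{cases}
\]
By Lemma \ref{solve}(b), $\|X-X_0\|^2_{L^2}$ and $\|\nabla v-\nabla u\|^2_{L^2}$ are at most $C_\varepsilon V(\chi)$ plus a term that is as small as we wish when first $\gamma$ and then $t$ are small.

The set $\Sigma$ is covered by $H$, by $G\setminus\bigcup_j D_j$, and by the sets $D_j\setminus G_j$ and $G_j\setminus O_j$. Only the last of these remain to be estimated. On them $|X-X_0|\ge\rho_j\ge\frac c2(1+|X_0|)$. As $|\nabla u|\le2|X_0|$, we obtain \eqref{stab}.
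\end{proof}

\begin{proof}[Proof of Theorem \ref{maxprinciple}]
For a phase in the state $(\xi,C\xi)$, with field $\xi-C\xi$ and current $\xi+C\xi$, the ellipsoid \eqref{ellipsoid} is the ball $\overline B(\xi,|C\xi|)$. The field $E$ of a state $(X,\tau C\xi)\in\U(C,B)$ lies in this ball, because
\begin{equation}\label{inball}
|E-\xi|\le|X-\xi|+\tau|C\xi|\le|C\xi| .
\end{equation}
Apply Lemma \ref{stability} with a sufficiently small tolerance in place of $\varepsilon$. By \eqref{inside} and \eqref{inball}, $\dist(\nabla v,K)\le\varepsilon/3$ at every point of $S$ where $Z\ne0$.

Let $x\in S_r$ and let $D=B(x,\rho)\subset S$. Let $\phi$ be the Newtonian potential with $-\Delta\phi=f1_D$. Since $|\nabla\phi|\le C\rho^{1-d/p_0}\|f\|_{L^{p_0}}$, we can fix $\rho$, independently of $x$, so that $|\nabla\phi|\le\varepsilon/3$. The function
\[
b=\big(\dist(\nabla v-\nabla\phi,K)-2\varepsilon/3\big)_+
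\]
is continuous in $D$, and $b\le\dist(\nabla v,K)$. On the open set $\{b>0\}$ we have $Z=0$. There $v-\phi$ is harmonic, and $b$ is subharmonic because $K$ is convex. Hence $b$ is subharmonic in $D$, and
\[
\dist(\nabla v(x),K)\le\varepsilon+b(x)\le\varepsilon+|D|^{-1/2}\|\dist(\nabla v,K)\|_{L^2(S)}.
\]
Now let $\delta\to0$ in \eqref{stab}. Since $V(\chi)=0$, we have $\nabla v\to\nabla u_\chi$ in $L^2$, and the theorem follows.
\end{proof}

\section{Realization by laminated and particle microstructures}

We now replace the graded design by a true mixture.

\begin{theorem}\label{realization}
For every graded design and every $\varepsilon>0$ there is a design $\tilde\chi$ with the following properties. It equals $\chi^\circ$ outside $\bigcup_jD_j$ and uses only the phases $i_j$ and $N$ in $D_j$. Phase $N$ occupies at most a fraction $2t$ of $O_j$. In the part of $D_j$ occupied by phase $i_j$,
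\[
\dist(\nabla u_{\tilde\chi},(I-C_{i_j})B_j)\le\varepsilon/4\quad\text{a.e.}
\]
If $f=0$ in $S$, then $\tilde\chi$ can be taken to be a particle design in $S$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{removal}]
Apply Theorem \ref{realization} to the graded design of Lemma \ref{stability}. Then \eqref{everywhere} holds. The set $\{\tilde\chi\ne\chi\}$ lies in the union of $\Sigma$ and a set of measure at most $2t|\Omega|$. So for small $t$,
\[
\int_{\{\tilde\chi\neq\chi\}}(1+|\nabla u_\chi|^2)\,dx\le C_\varepsilon V(\chi)+2\delta .
\]
The energy estimate for $u_{\tilde\chi}-u_\chi$ bounds $\|\nabla u_{\tilde\chi}-\nabla u_\chi\|_{L^2}^2$ by a constant times this integral. Since $\delta$ is arbitrary, \eqref{cost} follows.
\end{proof}

\subsection{Laminated microstructure}

\begin{lemma}\label{convexint}
Let $Q$ be a bounded open set, $B$ an open ball, and $F:Q\to\U(C,B)$ a continuous map. There is a measurable map $\tilde F=(\tilde X,\tilde Z):Q\to\overline{\U(C,B)}$ with values a.e. in
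\[
\mathcal K=\{Z=0\}\cup\{(\xi,C\xi):\xi\in\overline B\}
\]
and with the following properties. The field of $\tilde F-F$ is the gradient of a function in $H^1_0(Q)$. Its current, extended by zero, is divergence free. Moreover $\int_Q(\tilde F-F)\,dx=0$.
\end{lemma}

\begin{proof}
The set $\U=\U(C,B)$ is bounded and is open in $\R^d\times\operatorname{Range}C$. For $w\in C_c^\infty(Q)$ and $p\in\operatorname{Range}C$ consider the state
\[
L(w,p)=\big((2D^2w-\Delta w\,I)p,\ -\Delta w\,p\big).
\]
It has mean zero, its field is $2\nabla(p\cdot\nabla w)$, and its current $2(D^2w-\Delta w\,I)p$ is divergence free. Let $\mathcal X$ be the set of maps $Q\to\U$ obtained by adding finitely many such terms to $F$. We claim that each $F'\in\mathcal X$ is the weak $L^2$ limit of maps $F'_m\in\mathcal X$ with
\begin{equation}\label{gain}
\|F'_m-F'\|_{L^2}^2\ge c\int_Q\dist^2(F',\mathcal K)\,dx,
\end{equation}
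where $c>0$ is an absolute constant.

Fix $x_0\in Q$ and write $F'(x_0)=(X,\tau p)$ with $p=C\xi$, $\xi\in B$. Then $X-\xi=a|p|e$ with $|e|=1$ and $0\le a<1-\tau$. Put $r_0=\frac13\min(\tau,1-\tau)$. For $|r|\le r_0$ we have $0<\tau-r<1$ and $|a+r|<1-\tau+r$. So the segment $F'(x_0)+r(|p|e,-p)$, $|r|\le r_0$, lies in $\U$. Comparison with $(X,0)$ and $(\xi,p)$ gives $\dist(F'(x_0),\mathcal K)\le3\sqrt2\,r_0|p|$. Since $d\ge2$, there is a unit vector $n$ with $(2n\otimes n-I)p=|p|e$. Let $0\le\zeta\le1$ be a cutoff in a small ball about $x_0$, and let $w=-r_0m^{-2}\zeta\sin(mn\cdot x)$. Then
\[
L(w,p)=r_0\zeta\sin(mn\cdot x)\,(|p|e,-p)+O(1/m).
\]
If the ball is small and $m$ is large, $F'+L(w,p)$ takes values in $\U$. We obtain \eqref{gain} by doing this in finitely many disjoint small balls that carry half of the integral on its right side.

Starting from $F_0=F$, choose $F_{l+1}\in\mathcal X$ so that \eqref{gain} holds for the pair $F_{l+1},F_l$, and so that $|\langle F_{l+1}-F_l,F_m\rangle|\le2^{-l}$ for all $m\le l$. The numbers $\|F_l\|^2$ are bounded and increase up to summable errors, so they converge. For $l>m$ we have $\|F_l-F_m\|^2\le\|F_l\|^2-\|F_m\|^2+2^{2-m}$. Hence $F_l$ converges in $L^2$, and by \eqref{gain} its limit $\tilde F$ takes values in $\mathcal K$.
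\end{proof}

\begin{proof}[Proof of Theorem \ref{realization} for general $f$]
Fix $j$, write $C=C_{i_j}$, and let $\gamma>0$ be small. Each $x_0\in O_j\cap\{Z\ne0\}$ has $p=CX(x_0)\ne0$. Take an open ball $B\subset B_j$ about $X(x_0)$ of radius at most $\gamma|p|$. On every sufficiently small ball $Q$ about $x_0$, the map $F=(X,(1-t)CX)$ has $X\in B$ and takes values in $\U(C,B)$. Lemma \ref{convexint} gives $\tilde F$ on $Q$ with
\[
(1+\gamma)|p|\,|Q\cap\{\tilde Z\ne0\}|\ge\Big|\int_Q\tilde Z\,dx\Big|=\Big|\int_QZ\,dx\Big|\ge(1-t)(1-\gamma)|p||Q| .
\]
Do this on finitely many disjoint closed balls in $O_j\cap\{Z\ne0\}$ that cover all but a fraction $\gamma$ of this set. The rest of $D_j\cap\{Z\ne0\}$ is open. By \eqref{inside} we can apply Lemma \ref{convexint} there, with $B$ the open $\varepsilon/8$-neighborhood of $B_j$. Elsewhere put $\tilde F=F$.

Place phase $i_j$ on $D_j\cap\{\tilde Z\ne0\}$, and also on $O_j\cap\{Z=0\}$, where $CX=0$ and $X\in B_j$. Place phase $N$ in the rest of $D_j$. Then $\tilde F$ is an equilibrium that obeys the linear law of this design, so its field is $\nabla u_{\tilde\chi}$. For small $\gamma$ all the assertions follow.
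\end{proof}

\subsection{Particle microstructure}

The next lemma extends the construction of \cite{LJL} to graded volume fractions inside an arbitrary surrounding medium.

\begin{lemma}\label{particles}
Let $Q_l\subset\subset\Omega$ be finitely many disjoint balls on which $f=0$. Let $A^0$ be the conductivity of a design, with $A^0=I$ on each $Q_l$. Let $E_l,p_l\in\R^d$ and $\tau_l\in C_c^{\alpha}(Q_l;[0,1))$, where $0<\alpha<1$. Suppose that $v\in H^1$ is of class $C^{1,\alpha}_{\rm loc}$ in each $Q_l$, that $-\dv(A^0\nabla v+\sum_l\tau_lp_l)=f$, and that
\begin{equation}\label{strict}
|\nabla v-E_l|^2<(1-\tau_l)\,p_l\cdot(\nabla v-E_l)\quad\text{on }\supp\tau_l .
\end{equation}
Then for small $h>0$ there are open sets $\omega^h_l\subset\subset Q_l$ and a function $u_h$ with the boundary values of $v$ such that
\begin{equation}\label{exact}
-\dv\Big(A^0\nabla u_h+\sum_l1_{\omega_l^h}p_l\Big)=f,\qquad\nabla u_h=E_l\ \text{ in }\omega^h_l .
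\end{equation}
Each $\omega_l^h$ is a finite union of domains with analytic boundaries and disjoint closures. As $h\to0$, we have $1_{\omega^h_l}\rightharpoonup\tau_l$ weakly$*$, and $\nabla u_h\to\nabla v$ in $L^2(\Omega\setminus\bigcup_lQ_l)$.
\end{lemma}

\begin{proof}
We drop the index $l$ when working in one ball, and write $\partial_p=p\cdot\nabla$. Balls with $\tau=0$ can be ignored, so $p\ne0$. Choose concentric balls with $\supp\tau\subset Q'\subset\subset Q''\subset\subset Q$, and $\zeta\in C_c^\infty(Q)$ equal to one on $Q''$. Let $\mathcal Z$ be the closed convex set of those $\phi\in H^1_0(\Omega)$ that are harmonic in every $Q_l''$ and have $\|\phi\|_{H^1}\le\eta$. In the periodic case we use periodic functions of mean zero. Fix $\eta>0$ so small that \eqref{strict} holds for $v+\phi$, uniformly for $\phi\in\mathcal Z$. Constants below do not depend on $\phi$ or $h$.

\emph{Step 1: concave caps.} There is $\psi\in C^{2,\alpha}(\overline{Q'})$, depending affinely and continuously on $\phi$, with
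\begin{equation}\label{psi}
\Delta\psi=\tau-1,\qquad\nabla\partial_p\psi=E-\nabla v-\nabla\phi .
\end{equation}
To see this, let $\Pi$ be the Newtonian potential with $\Delta\Pi=\tau$. As $\Delta v=-\partial_p\tau$ in $Q$, the function $H=E\cdot x-v-\phi-\partial_p\Pi+p\cdot x/d$ is harmonic in $Q''$. Take coordinates $(x',x_d)$ at the center of $Q$ in which $p=|p|e_d$, and set
\[
\psi=\Pi-\frac{|x|^2}{2d}+\frac1{|p|}\Big(\int_0^{x_d}H(x',s)\,ds+\Pi'(x')\Big).
\]
Here $\Pi'$ is the Newtonian potential in $\R^{d-1}$ with $\Delta\Pi'=-\partial_dH(x',0)$ on the equatorial disc of a ball between $Q'$ and $Q''$. The expression in parentheses is harmonic, and \eqref{psi} follows.

For $y\in\supp\tau$ put $D=\nabla v(y)+\nabla\phi(y)-E$ and
\[
M_y=\frac{D\otimes D}{p\cdot D}+\frac1{d-1}\Big(1-\tau(y)-\frac{|D|^2}{p\cdot D}\Big)\Big(I-\frac{p\otimes p}{|p|^2}\Big).
\]
By \eqref{strict} these matrices are uniformly positive definite. They satisfy $M_yp=D=-D^2\psi(y)p$ and $\tr M_y=1-\tau(y)=-\Delta\psi(y)$. Let $T_y$ be the second order Taylor polynomial of $\psi$ at $y$, and define
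\[
\psi_y(x)=\psi(x)-T_y(x)-\tfrac12M_y(x-y)\cdot(x-y).
\]
Then $\psi_y$ also satisfies \eqref{psi}. Since $\psi-T_y=O(|x-y|^{2+\alpha})$, there are $c_0,c_1,r_0>0$ with
\begin{equation}\label{cap}
-c_1|x-y|^2\le\psi_y(x)\le-c_0|x-y|^2\quad\text{on }B(y,r_0)\subset Q' .
\end{equation}
We set $\psi_y=-\infty$ outside $B(y,r_0)$.

\emph{Step 2: the obstacle problem.} Let $\Lambda_h$ be a maximal $h$-separated subset of $\supp\tau$, and put
\[
\Psi=\max\Big\{-2c_1h^2,\ \max_{y\in\Lambda_h}\psi_y\Big\}.
\]
For small $h$, the function $\Psi$ is locally a maximum of finitely many $C^2$ functions whose Laplacians are at least $-1$. So $\Delta\Psi\ge-1$ in distributions. Also $\Psi\le0$, and $\Psi\ge-c_1h^2$ on $\supp\tau$. Let $w$ minimize $\int_Q(\frac12|\nabla w|^2+\tau w)\,dx$ among $w\in H^1_0(Q)$ with $w\ge\Psi$. Comparison with $\min(w,0)$ and $\max(w,-c_1h^2)$ gives
\begin{equation}\label{wsmall}
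-c_1h^2\le w\le0 .
\end{equation}
The Lewy--Stampacchia inequality \cite{Tr} gives $-1\le\Delta w\le\tau$. Hence $w\in W^{2,s}(Q)$ for all $s<\infty$, and $\Delta w=\tau$ where $w>\Psi$. By \eqref{cap} and \eqref{wsmall}, the contact set $\omega=\{w=\Psi\}$ is the union of the compact sets $\omega_y=\{w=\psi_y\}\subset B(y,Ch)$, $y\in\Lambda_h$. Almost everywhere on $\omega_y$ we have $D^2w=D^2\psi_y$. Therefore
\begin{equation}\label{w}
\Delta w=\tau-1_\omega,\qquad\nabla(v+\phi+\partial_pw)=E\ \text{ a.e. on }\omega .
\end{equation}

\emph{Step 3: coupling to the surrounding medium.} Put
\[
R=\sum_l\big(2\nabla\zeta_l\cdot\nabla\partial_{p_l}w_l+\Delta\zeta_l\,\partial_{p_l}w_l\big)
=\sum_l\big(\Delta(\zeta_l\partial_{p_l}w_l)-\partial_{p_l}(\tau_l-1_{\omega_l})\big).
\]
This function has mean zero and vanishes in each $Q_l''$. Since $w_l$ is harmonic in a fixed neighborhood of $\supp\nabla\zeta_l$, \eqref{wsmall} gives $\|R\|_{L^\infty}\le Ch^2$. Let $T\phi$ solve $-\dv(A^0\nabla T\phi)=R$ with zero boundary values. For small $h$ the map $T$ sends $\mathcal Z$ into itself. It is continuous, because $w$ depends continuously on the obstacle in the uniform norm. Its image is precompact, because $L^2$ embeds compactly in $H^{-1}$. Schauder's theorem gives a fixed point $\phi$, with $\|\phi\|_{H^1}\le Ch^2$.

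By \eqref{w}, the function $u_h=v+\phi+\sum_l\zeta_l\partial_{p_l}w_l$ satisfies \eqref{exact} for the contact sets. The convergence statements follow from \eqref{wsmall}, \eqref{w} and the bound on $\phi$. In the Appendix we show that, for small $h$, each contact set consists of isolated points and of the disjoint closures of finitely many domains with analytic boundaries. We take $\omega_l^h$ to be its interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization} when $f=0$ in $S$]
In $O_j$ the potential $v$ of the graded design solves an elliptic equation with constant coefficients, so it is analytic. On each component of $O_j$, the function $Z$ therefore vanishes either identically or only on a null set. In the components of the first kind choose finitely many disjoint closed balls that cover all but a fraction $t$ of their union, and fill them with phase $i_j$. We call these balls idle, since $A_{i_j}\nabla v=\nabla v$ near them. Let $A^0$ be the conductivity of the design that consists of the idle balls in a matrix of phase $N$ in $S$, and equals $\chi$ outside $S$.

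Let $\gamma>0$ and $U=S\cap\{Z\ne0\}$. Choose finitely many disjoint balls $Q_l\subset\subset U$, with centers $x_l$ and radii at most $\gamma$, that cover $U$ up to measure $\gamma$ and on which $|F-F(x_l)|\le\gamma$. If $x_l\in D_j$, write $C=C_{i_j}$. By \eqref{lam} and \eqref{graded} there are $\xi_l\in B_j$ and $s_l\in(0,1-t]$ with
\[
Z(x_l)=s_l\Big(1-\frac{|X(x_l)-\xi_l|}{|C\xi_l|}\Big)C\xi_l .
\]
When $x_l\in O_j$ we take $\xi_l=X(x_l)$ and $s_l=1-t$. Let $\varphi_l\in C_c^\infty(Q_l;[0,1])$ equal one on all but a fraction $\gamma$ of $Q_l$. Define a new law by
\[
\Phi'(x,X')=s_l\varphi_l(x)\Big(1-\gamma-\frac{|X'-\xi_l|}{|C\xi_l|}\Big)_+C\xi_l\quad\text{for }x\in Q_l,
\]
and by the linear law of $A^0$ elsewhere. Its Lipschitz constant in $X'$ is at most $\max(k,1-t)$, and $\|\Phi'(\cdot,X)-Z\|_{L^2}\to0$ as $\gamma\to0$. By Lemma \ref{solve}, its equilibrium $F'=(X',Z')$ is locally H\"older continuous in each $Q_l$ and tends to $F$ in $L^2$. Let $v'$ be its potential.

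In $Q_l$ write $Z'=\tau_lC\xi_l$, and put $p_l=2C\xi_l$ and $E_l=(I-C)\xi_l$. The current is $\nabla v'+\tau_lp_l$, and $A_{i_j}E_l=E_l+p_l$. On $\supp\tau_l$ we have
\[
\Big|\nabla v'-E_l-\frac{1-\tau_l}2p_l\Big|=|X'-\xi_l|\le(1-\tau_l-\gamma)\frac{|p_l|}2 .
\]
Squaring gives \eqref{strict} for $v'$. Apply Lemma \ref{particles} and fill $\omega_l^h$ with phase $i_j$. We obtain a particle design in $S$, and by \eqref{exact} its potential is $u_h$.

The field in $\omega_l^h$ is $E_l\in(I-C)B_j$. In a fixed neighborhood of each idle ball, $u_h-v$ solves $\dv(A^0\nabla(u_h-v))=0$, and its gradient tends to zero in $L^2$ as $h\to0$ and then $\gamma\to0$. By the gradient estimate for transmission problems with a smooth interface \cite{LN}, the convergence is uniform on the ball. This gives the required bound on the field.

Finally consider a compact subset of $O_j\cap U$. For small $\gamma$, the balls $Q_l$ that meet it have $x_l\in O_j$ and $|C\xi_l|$ bounded below. Since $X'\to X$ in $L^2$, it follows that $\sum_l\tau_l\to1-t$ in measure on $O_j\cap U$. So phase $N$ occupies at most a fraction $2t$ of $O_j$ when $\gamma$ and then $h$ are small.
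\end{proof}

\section{The local representation formula}

From now on we assume (H). Let $\mathcal G$ be the closure of the set of pairs $(\theta_\chi,A_\chi)$ arising from periodic designs.

\begin{definition}
For $(\theta,A)\in\mathcal G$ and $E\in\R^d$, the optimal modulation function is
\begin{equation}\label{cell}
\M(\theta,A,E)=\lim_{\delta\to0}\ \inf\big\{\|g(\chi,P_\chi E)\|_{L^\infty(Y)}:\ |\theta_\chi-\theta|+|A_\chi-A|<\delta\big\},
\end{equation}
where the infimum is over periodic particle designs. The value $+\infty$ is allowed.
\end{definition}

When $g(\chi,\xi)=\chi^i|\xi|$, the quantity being minimized is the periodic modulation function of \cite{LM}. Although \eqref{cell} involves only smooth periodic geometries, it governs all measurable ones.

\begin{theorem}\label{local}
Let $(\theta,A^H)$ be a homogenized design, and let $0\le M<\infty$.

{\rm(a)} If $\chi_n\to(\theta,A^H)$ and $(g(\chi_n,\nabla u_{\chi_n})-M)_+\to0$ in measure on $S$, then $\M(\theta,A^H,\nabla u^H)\le M$ a.e. in $S$.

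{\rm(b)} If $\M(\theta,A^H,\nabla u^H)\le M$ a.e. in $S$, then there are designs $\tilde\chi_n\to(\theta,A^H)$ that satisfy \eqref{limsup}. If $f=0$ in $S$, they can be taken to be particle designs in $S$.

Consequently
\begin{equation}\label{formula}
\min_{\chi_n\to(\theta,A^H)}\ \lim_{r\to0}\limsup_{n\to\infty}\|g(\chi_n,\nabla u_{\chi_n})\|_{L^\infty(S_r)}=\|\M(\theta,A^H,\nabla u^H)\|_{L^\infty(S)},
\end{equation}
and the same holds with $\liminf$. If $g_N=0$ one may replace $S_r$ by $S$.
\end{theorem}

We first record the periodic case of the removal theorem.

\begin{lemma}\label{celllemma}
Let $0\le M<\infty$. Then $\M(\theta,A,E)\le M$ if and only if there are measurable periodic designs $\chi_n$ with $(\theta_{\chi_n},A_{\chi_n})\to(\theta,A)$ and $(g(\chi_n,P_{\chi_n}E)-M)_+\to0$ in measure. The function $\M$ is lower semicontinuous.
\end{lemma}

\begin{proof}
One implication is immediate, and the other is Theorem \ref{sequences} on the torus. Suppose that $(\theta_n,A^n,E_n)\to(\theta,A,E)$ and $\M(\theta_n,A^n,E_n)\le M$. Choose cells $\chi_n$ with $(\theta_{\chi_n},A_{\chi_n})\to(\theta,A)$ and $g(\chi_n,P_{\chi_n}E_n)\le M+1/n$. Since $P_{\chi_n}(E-E_n)\to0$ in $L^2(Y)$, the first assertion gives $\M(\theta,A,E)\le M$.
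\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(a) We use local correctors, as in \cite{CCM,LM}. Let $x\in S$ be a Lebesgue point of $\theta$, $A^H$ and, in the $L^2$ sense, of $\nabla u^H$. Put $E=\nabla u^H(x)$. On the unit cube $Y$ consider $\chi_n(x+ry)$ and the potentials $r^{-1}u_{\chi_n}(x+ry)$, normalized by additive constants. Let $n\to\infty$ and then $r\to0$. By convergence of energies and metrizability, we can extract a diagonal sequence of designs $\hat\chi_m$ and potentials $w_m$ such that
\[
\hat\chi_m\to(\theta(x),A^H(x)),\qquad w_m\rightharpoonup E\cdot y\ \text{ in }H^1(Y),\qquad\dv(A(\hat\chi_m)\nabla w_m)\to0\ \text{ in }L^2(Y),
\]
and $(g(\hat\chi_m,\nabla w_m)-M)_+\to0$ in measure.

Extend $\hat\chi_m$ periodically. By convergence of currents, every weak limit of solutions of its cell problems solves the cell problem for the constant matrix $A^H(x)$. Hence $P_{\hat\chi_m}\rightharpoonup I$ and $A_{\hat\chi_m}\to A^H(x)$. Caccioppoli's inequality and Rellich's theorem now give $P_{\hat\chi_m}E-\nabla w_m\to0$ in $L^2$ on compact subsets of the open cube, and hence in measure. Lemma \ref{celllemma} yields $\M(\theta(x),A^H(x),E)\le M$. Without any bound on the fields, the same argument gives the known fact that $(\theta,A^H)\in\mathcal G$ a.e. in $\Omega$.

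(b) Consider the dyadic cubes $Q\subset\Omega$ of side $2^{-m}$. On each of them choose a value $(\theta_Q,A_Q,E_Q)$ of $(\theta,A^H,\nabla u^H)$, in such a way that the resulting step functions converge to $(\theta,A^H,\nabla u^H)$ in $L^2(\Omega)$. Null sets can be avoided in this choice. So we may assume that $(\theta_Q,A_Q)\in\mathcal G$, and that $\M(\theta_Q,A_Q,E_Q)\le M$ if $Q\subset S$. Choose periodic designs $\chi_Q$ whose volume fractions and effective matrices are within $1/m$ of $(\theta_Q,A_Q)$, and with $g(\chi_Q,P_{\chi_Q}E_Q)\le M+1/m$ if $Q\subset S$.

Let $\chi_{m,n}(x)=\chi_Q(nx)$ on $Q$, with phase $N$ outside the cubes. As $n\to\infty$ these designs converge to a piecewise constant homogenized design, with potential $u^m$. As $m\to\infty$ the latter designs converge in measure to $(\theta,A^H)$, and so $u^m\to u^H$ in $H^1(\Omega)$. Convergence of energies gives
\[
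\limsup_{n\to\infty}\sum_{Q\subset S}\int_Q|\nabla u_{\chi_{m,n}}-P_{\chi_Q}(nx)E_Q|^2dx\le C\sum_{Q\subset S}\int_Q|\nabla u^m-E_Q|^2dx,
\]
and the right side tends to zero as $m\to\infty$. The cubes $Q\subset S$ exhaust $S$. So a diagonal sequence converges to $(\theta,A^H)$ and satisfies the hypothesis of Theorem \ref{sequences}, which supplies the $\tilde\chi_n$.

Formula \eqref{formula} follows from (b) and from (a), applied to subsequences on each $S_r$.
\end{proof}

The next corollary justifies the common practice of replacing the peak field by an $L^p$ norm with large $p$.

\begin{corollary}
For $2\le p\le\infty$ let $\M_p$ be defined by \eqref{cell}, with the $L^p(Y)$ norm and with the infimum over all measurable periodic designs. Then $\lim_{p\to\infty}\M_p=\M_\infty=\M$.
\end{corollary}

\begin{proof}
The quantity $\M_p$ increases with $p$, and $\M_p\le\M_\infty\le\M$. Suppose that $\M_p(\theta,A,E)\le M$ for all finite $p$. Choose cells $\chi_n$ with $(\theta_{\chi_n},A_{\chi_n})\to(\theta,A)$ and $\|g(\chi_n,P_{\chi_n}E)\|_{L^n(Y)}\le M+1/n$. By Chebyshev's inequality they satisfy the condition of Lemma \ref{celllemma}.
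\end{proof}

For two phases the formula becomes explicit once we prescribe only the mean current. The lower bound below is elementary; compare the optimal bounds of \cite{Lip04}.

\begin{corollary}
Let $N=2$, let $A_1-A_2$ be invertible, and let $(\theta,A)\in\mathcal G$ with $\theta_1>0$. Put $J=AE$. Then
\[
\min\{\M(\theta,A',E):(\theta,A')\in\mathcal G,\ A'E=J\}=\frac{g_1\big((A_1-A_2)^{-1}(J-A_2E)\big)}{\theta_1}.
\]
In the setting of \eqref{introformula} this value is $|\beta E-J|/(\theta_1(\beta-\alpha))$.
\end{corollary}

\begin{proof}
Put $E_1=\theta_1^{-1}(A_1-A_2)^{-1}(J-A_2E)$. For a periodic design this expression is the mean field in phase 1, so Jensen's inequality gives the lower bound $g_1(E_1)$.

If $\theta_1=1$, the pure phase and Lemma \ref{celllemma} give equality. Let $\theta_1<1$ and normalize $A_2=I$. For a periodic design let $c$ and $W$ be the mean states in the two phases. The mean of $q$ equals $q$ of the mean, and $q$ is convex on the states of each phase. So \eqref{quad} gives $q(c-W)\le0$. Passing to the limit, we see that the state of $(E,J)$ is $(X,\theta_1C_1\xi)$, where $E_1=(I-C_1)\xi$ and $|X-\xi|\le(1-\theta_1)|C_1\xi|$.

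If $\xi=0$ then $E=0$ and both sides vanish. Otherwise take $X_n\to X$ for which the last inequality is strict. Apply Lemma \ref{convexint} on the unit cube to the constant state $(X_n,\theta_1C_1\xi)$, with $B=B(\xi,1/n)$, and place phase 1 where $\tilde Z\ne0$. We obtain periodic designs whose volume fraction, mean field and mean current tend to $\theta$, $E$ and $J$. By \eqref{inball} and (H), they satisfy $g\le g_1(E_1)+o(1)$ in both phases. A subsequence of their effective matrices tends to some $A'$ with $A'E=J$, and Lemma \ref{celllemma} gives $\M(\theta,A',E)\le g_1(E_1)$.
\end{proof}

\section{Exact relaxation of gradient constrained design problems}

Let $W$ be a sequentially weakly continuous functional on $H^1(\Omega)$, for instance the work $\int_\Omega fu\,dx$. Fix resource bounds $\gamma_1,\dots,\gamma_N$ and a threshold $M\ge0$. The design problem with tolerance $r>0$ is
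\[
P_r=\inf\Big\{W(u_\chi):\ \int_\Omega\chi^i\,dx\le\gamma_i+r\ \text{ for all $i$},\quad g(\chi,\nabla u_\chi)\le M+r\ \text{ a.e. in }S_r\Big\}.
\]
Let $P_r^{\rm exc}$ be the same infimum when the pointwise constraint is allowed to fail on a set of measure $r$. The relaxed problem, posed over homogenized designs, is
\[
P^H=\inf\Big\{W(u^H):\ \int_\Omega\theta_i\,dx\le\gamma_i\ \text{ for all $i$},\quad\M(\theta,A^H,\nabla u^H)\le M\ \text{ a.e. in }S\Big\}.
\]
An infimum over the empty set is $+\infty$.

\begin{theorem}
Under {\rm(H)},
\[
\lim_{r\to0}P_r=\lim_{r\to0}P_r^{\rm exc}=P^H,
\]
and $P^H$ is attained whenever it is finite. Every admissible homogenized design is the limit of a sequence of designs that, for each $r>0$, is eventually admissible for $P_r$. If $f=0$ in $S$, all of this remains true when $P_r$ is restricted to particle designs in $S$.
\end{theorem}

\begin{proof}
Theorem \ref{local}(b) gives the approximating sequences, and hence $P_r^{\rm exc}\le P_r\le P^H$. Both $P_r$ and $P^{\rm exc}_r$ are monotone in $r$. Suppose that $\lim_{r\to0}P_r^{\rm exc}$ is finite, and take almost minimizers $\chi_n$ for $P^{\rm exc}_{1/n}$. A subsequence converges to a homogenized design, which is admissible by Theorem \ref{local}(a). Its cost is $\lim_{r\to0}P_r^{\rm exc}$. So it is optimal and the three values agree.
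\end{proof}

Thus the exceptional sets in the design scheme of \cite{LM} can be eliminated under (H) without loss of performance. When $f=0$ in $S$, rough geometries also offer no advantage over smooth particles.

We end with a question. If (H) fails, Theorem \ref{removal} still confines all violations to any one phase of our choice. We do not know whether they can then be removed from that phase as well.

\section*{Appendix}

We prove the regularity of the contact sets in Lemma \ref{particles}. We use the following results of Caffarelli \cite{Ca} and of Kinderlehrer and Nirenberg \cite{KN}. Let $V\ge0$ solve $\Delta V=1_{\{V>0\}}$ in $B(0,r)$, and let $0$ be a free boundary point. Either $\{V=0\}$ is, near $0$, one side of an analytic hypersurface, or $0$ is a singular point. In the second case
\begin{equation}\tag{A}
\big|V(x)-\tfrac12Hx\cdot x\big|\le|x|^2\sigma(|x|)\quad\text{in }B(0,r/2),
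\end{equation}
where $H\ge0$, $\tr H=1$, and the modulus of continuity $\sigma$ depends only on $d$, $r$ and a bound for $V$.

Take any sequence $h\to0$ and points $x_h\in\omega_{y_h}$ with $y_h\in\Lambda_h$. The functions $h^{-2}w(x_h+hx)$ are bounded and have bounded Laplacians. Along a subsequence they converge in $C^1_{\rm loc}(\R^d)$ to a bounded function $w_0$. We may also assume that $x_h\to x_0$, that the sets $(\Lambda_h-x_h)/h$ converge locally to a $1$-separated set $\Lambda$, that $(y_h-x_h)/h\to y_0\in\Lambda$, and that $M_{y_h}\to M>0$. Then $\tr M=1-\tau(x_0)$. Since the matrices $M_y$ are equicontinuous in $y$, the rescaled caps converge to $-\frac12M(x-y)\cdot(x-y)$, $y\in\Lambda$. Put
\[
U=w_0+\tfrac12Mx\cdot x,\qquad\ell_y(x)=My\cdot x-\tfrac12My\cdot y,\qquad\Gamma_y=\{U=\ell_y\}.
\]
Then $U\ge\ell_y$ and $0\le\Delta U\le1$. The sets $\Gamma_y\subset\overline B(y,C)$ are compact and form a locally finite family, and $\Delta U=1$ outside their union. They are disjoint, since $\nabla U=My$ on $\Gamma_y$.

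We have $0\in\Gamma_{y_0}$. So for small $h$ no contact set other than $\omega_{y_h}$ meets $B(x_h,rh)$, for some fixed $r>0$. It follows that
\[
V_h(x)=h^{-2}(w-\psi_{y_h})(x_h+hx)
\]
is nonnegative, is uniformly bounded, and solves $\Delta V_h=1_{\{V_h>0\}}$ in $B(0,r)$. Since the sequence was arbitrary, the sets $\omega_y$ are disjoint for all small $h$, and the dichotomy above applies at each of their boundary points.

Next we show that $U$ is convex. For $a\in\R^d$ the function $b(x)=U(x)-\frac12(U(x+a)+U(x-a))$ is bounded. It is nonpositive on each $\Gamma_y$ and subharmonic elsewhere. So $b_+$ is a bounded subharmonic function on $\R^d$, and its averages over $B(0,R)$ tend to $\sup b_+$ as $R\to\infty$. If this supremum were positive, the averages of $b$ would tend to it as well. But they tend to $-\frac12Ma\cdot a\le0$, because $w_0$ is bounded. Hence $b\le0$.

Suppose now that $0$ is a singular point of each $V_h$, with a matrix $H_h$ that is not invertible. Along a subsequence, (A) passes to the limit and holds for $U-\ell_{y_0}$, with a matrix $H$ that has a null vector $e\ne0$. Then $\Gamma_{y_0}$ has density zero at $0$. Being convex, it is a null set. Let $\mathcal O$ be the complement of the union of those $\Gamma_y$ that have positive measure. It is open and contains $0$. It is connected, because $d\ge2$ and the $\Gamma_y$ form a locally finite family of disjoint compact convex sets. In $\mathcal O$ we have $\Delta U=1$. So $\partial_e^2U$ is a nonnegative harmonic function there, and it vanishes at $0$. Hence it vanishes throughout $\mathcal O$. It also vanishes a.e. on each $\Gamma_y$. Thus $U$ is affine in the direction $e$, which is impossible since $M>0$ and $w_0$ is bounded.

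We conclude that for small $h$ every singular point has $H>0$. By (A) such a point is isolated in $\omega$. The remaining points of $\partial\omega$ form a compact analytic hypersurface, with $\omega$ locally on one side. So the interior of $\omega$ has finitely many components, with analytic boundaries and disjoint closures. \qed

\end{document}
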